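\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pq}{\mathfrak{q}}
\newcommand{\pg}{\mathfrak{g}}
\newcommand{\ph}{\mathfrak{h}}
\newcommand{\pl}{\mathfrak{l}}
\newcommand{\ps}{\mathfrak{s}}
\newcommand{\pr}{\mathfrak{r}}
\newcommand{\pu}{\mathfrak{u}}
\newcommand{\pc}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Polynomial inequalities for simple polytopes]
      {A short construction of polynomial inequalities
       for simple polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"otschel and Henk showed how to describe a simple $d$-polytope by at
most $d^d$ polynomial inequalities. Their proof, like the later ones
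that lowered this number, controls a system of inequalities near the
polytope and removes its remaining solutions by an approximation
argument.

We give a proof of a few lines that needs neither step. It yields $d+1$
polynomials in closed form, with all constants explicit.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Br\"ocker and Scheiderer (see \cite{Sch}, \cite{Br} and
\cite{BCR}) says that a set of the form
\begin{equation*}
 \cP(\pp_1,\dots,\pp_l):=
 \left\{x\in\R^d:\pp_1(x)\geq 0,\dots,\pp_l(x)\geq 0\right\},
\end{equation*}
with $\pp_i\in\R[x_1,\dots,x_d]$, can be written in the same form with
only $d(d+1)/2$ polynomials, however large $l$ may be. Its proofs give
no formula for these polynomials.

For convex polygons, vom Hofe \cite{vH} constructed three such
polynomials and Bernig \cite{Be} two. The first construction in
arbitrary dimension, for simple polytopes, is due to Gr\"otschel and
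Henk \cite{GH}. Bosse, Gr\"otschel and Henk \cite{BGH} then described
every $d$-polytope by $2d-1$ polynomials. The optimal number $d$ was
reached by Averkov and Henk \cite{AH} for simple polytopes, and by
Averkov and Br\"ocker \cite{AB} in general. The aim of this note is a
simpler proof of the main theorem of \cite{GH}.

We use the following terminology. An \emph{$\cH$-representation} of a
$d$-dimensional polytope $P\subset\R^d$ is a description
\begin{equation}
 P=\cP(\pl_1,\dots,\pl_m),\qquad \pl_i(x)=b_i-a^i\cdot x,
\label{eq:H}
\end{equation}
with $a^i\in\R^d$ and $b_i\in\R$. Redundant inequalities can be removed
by linear programming, so we assume, as in \cite{GH}, that the $\pl_i$
correspond one-to-one to the facets. The polytope is \emph{simple} if
exactly $d$ of the $\pl_i$ vanish at each vertex.

\begin{theorem}[Gr\"otschel and Henk \cite{GH}]
From an $\cH$-representation of a simple $d$-polytope $P\subset\R^d$ one
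can construct $\mu(d)\leq d^d$ polynomials with
$P=\cP(\pp_1,\dots,\pp_{\mu(d)})$. The values $\mu(2)=3$ and $\mu(3)=6$
are admissible.
\label{thm:GH}
\end{theorem}

We prove this in a sharper, explicit form. Compute the vertices of $P$
by solving the $d\times d$ subsystems of \eqref{eq:H}. After multiplying
the $\pl_i$ by a positive constant, we have a number $L$ such that
\begin{equation}
 \pl_i(v)=0\quad\text{or}\quad d+1\leq\pl_i(v)\leq L
 \qquad\text{for all $i$ and all vertices $v$}.
\label{eq:scale}
\end{equation}
Define the polynomials $\ps_0,\dots,\ps_{m-1}$ by
\begin{equation}
 \prod_{i=1}^m\bigl(t+\pl_i(x)\bigr)=t^m+\sum_{k=0}^{m-1}\ps_k(x)\,t^k.
\label{eq:s}
\end{equation}
Thus $\ps_k$ is the sum of all products of $m-k$ distinct $\pl_i$.

\begin{theorem}
Let $P$ be a simple $d$-polytope given by \eqref{eq:H} and satisfying
\eqref{eq:scale}. Put $M=(1+L)^m$, and let $N\geq M\ln m$ be an even
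integer. Then
\begin{equation*}
 P=\cP(\ps_0,\dots,\ps_{d-1},\pq),\qquad\text{where}\quad
 \pq=1-\sum_{k=d}^{m-1}\Bigl(1-\frac{\ps_k}{M}\Bigr)^N.
\end{equation*}
\label{thm:main}
\end{theorem}

Theorem \ref{thm:GH} follows at once. For $d\geq 2$ we have
$d+1\leq d^d$ polynomials, namely three for $d=2$ and four for $d=3$
(repeat two of them to get six). For $d=1$ the single polynomial
$\pl_1\pl_2$ describes the segment $P$.

The number $d+1$ is not new. The closest earlier work, and the shortest
route to Theorem \ref{thm:GH} that we know of, is a theorem of Averkov
\cite[Theorem 1.1]{Av} with the proof of Averkov and Br\"ocker
\cite[Theorem 1.1 a)]{AB}. It also uses $\ps_0,\dots,\ps_{d-1}$, and it
proceeds as follows.
\begin{enumerate}
\item[i)] A perturbation lemma shows that these polynomials describe $P$
  near each boundary point.
\item[ii)] Hence their other solutions form a closed set $T$ disjoint
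  from $P$.
\item[iii)] A separation theorem, proved by Hausdorff approximation with
  sums of even powers of the shifted $\pl_i$, gives a polynomial that
  separates $P$ from $T$.
\item[iv)] A suitable exponent is found by deciding a sequence of
  first-order sentences.
\end{enumerate}

Our one new step is to form the sum of even powers from the
\emph{omitted coefficients} $\ps_d,\dots,\ps_{m-1}$ instead of from the
$\pl_i$. Then $\pq\geq 0$ implies the omitted inequalities term by term,
on all of $\R^d$. So there is no set $T$ to locate and nothing to
approximate, and none of the steps i)--iv) occurs. The ingredients
themselves are known. The description by all the $\ps_k$ is Bernig's
\cite{Be}. The positivity of $\ps_d,\dots,\ps_{m-1}$ on a simple
polytope was observed in \cite[Lemma 3.1]{AH}. Sums of even powers serve
as approximations in \cite{Ha} and \cite[Lemma 2.6]{GH}.

Section 2 contains two elementary lemmas, and Section 3 derives Theorem
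\ref{thm:main} from them. The only outside result used there is
Carath\'eodory's theorem. Section 4, which the proof does not need,
gives an example and shows how to lower the degrees or the number of
polynomials. Section 5 mentions two questions.

\section{Polynomials and inequalities}

The first lemma exchanges the $m$ linear inequalities for $m$ others
(cf.~\cite[p.~38]{Be}, \cite[Proposition 3.2]{AH}).

\begin{lemma}
$\cP(\pl_1,\dots,\pl_m)=\cP(\ps_0,\dots,\ps_{m-1})$.
\label{lem:signs}
\end{lemma}
\begin{proof}
If all $\pl_i(x)$ are non-negative, then so are all $\ps_k(x)$.
Conversely, if all $\ps_k(x)$ are non-negative, then \eqref{eq:s} is
positive for $t>0$, so none of its roots $t=-\pl_i(x)$ is positive.
\end{proof}

The second lemma replaces any number of inequalities that hold with room
to spare by a single one.

\begin{lemma}
Let $\pg_1,\dots,\pg_r$ be polynomials with $1\leq\pg_j\leq M$ on $P$,
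and let $N\geq M\ln r$ be a positive even integer. Then
$\pq=1-\sum_{j=1}^r(1-\pg_j/M)^N$ satisfies
\begin{equation*}
 P\subset\cP(\pq)\subset\cP(\pg_1,\dots,\pg_r).
\end{equation*}
\label{lem:merge}
\end{lemma}
\begin{proof}
On $P$ each of the $r$ summands is at most
$(1-1/M)^N\leq e^{-N/M}\leq 1/r$, so $\pq\geq 0$. If $\pg_j(x)<0$, then
the $j$-th summand exceeds $1$ and the others are non-negative, so
$\pq(x)<0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $x\in P$. By Carath\'eodory's theorem, $x$ is a convex combination
of at most $d+1$ vertices, and one of them, say $v$, has weight at least
$1/(d+1)$. By \eqref{eq:scale} we have $0\leq\pl_i(x)\leq L$ for all
$i$, and
\begin{equation}
 \pl_i(x)\geq\frac{\pl_i(v)}{d+1}\geq 1
 \qquad\text{whenever }\pl_i(v)\neq 0.
\label{eq:large}
\end{equation}
Since $P$ is simple, \eqref{eq:large} applies to $m-d$ indices. So for
$d\leq k\leq m-1$ one of the non-negative products that make up
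$\ps_k(x)$ is at least $1$. Together with \eqref{eq:s} at $t=1$ this
gives
\begin{equation}
 1\leq\ps_k(x)\leq(1+L)^m=M,\qquad d\leq k\leq m-1.
\label{eq:bounds}
\end{equation}
Thus Lemma \ref{lem:merge} applies to $\ps_d,\dots,\ps_{m-1}$, and with
Lemma \ref{lem:signs} we obtain
\begin{equation*}
 P\subset\cP(\ps_0,\dots,\ps_{d-1},\pq)
  \subset\cP(\ps_0,\dots,\ps_{m-1})=P.
\end{equation*}
This proves Theorem \ref{thm:main}, and hence Theorem \ref{thm:GH}.
\qed

\section{Remarks}

For integral data the vertices need not be computed. Suppose that the
$b_i$ and the entries of the $a^i$ are integers of absolute value at
most $A$, and put $\Delta=(d+1)!\,A^{d+1}$. By Cramer's rule, $\pl_i(v)$
is, up to sign, a quotient of determinants of orders $d+1$ and $d$ with
such entries. Hence it is $0$ or lies in $[1/\Delta,\Delta]$, and
multiplying the $\pl_i$ by $(d+1)\Delta$ gives \eqref{eq:scale} with
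$L=(d+1)\Delta^2$.

In a given case much smaller constants may do. Take the trapezoid
\begin{equation*}
 P=\cP(x_2,\;1-x_2,\;2-x_2-x_1,\;2-x_2+x_1).
\end{equation*}
Without any rescaling, \eqref{eq:s} gives
\begin{align*}
 \ps_0&=x_2(1-x_2)\bigl((2-x_2)^2-x_1^2\bigr),
   &\ps_2&=8-5x_2-x_1^2,\\
 \ps_1&=(2-x_2)^2-x_1^2+2x_2(1-x_2)(2-x_2),
   &\ps_3&=5-2x_2.
\end{align*}
The polynomials $\ps_0$ and $\ps_1$ do not suffice, since both vanish at
$(0,2)\notin P$. On $P$ we have $2\leq\ps_2\leq 8$ and
$3\leq\ps_3\leq 5$. So $(1-\ps_2/5)^2+(1-\ps_3/5)^2\leq 1$ holds on $P$,
and it implies $\ps_2,\ps_3\geq 0$. Therefore
\begin{equation*}
 P=\cP\bigl(\ps_0,\;\ps_1,\;25-(x_1^2+5x_2-3)^2-4x_2^2\bigr).
\end{equation*}

Theorem \ref{thm:GH} makes no claim about degrees, and our exponent $N$
is exponential in $m$. A variant of the same argument avoids this.

\begin{proposition}
Under the assumptions of Theorem \ref{thm:main} one can construct $d+1$
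polynomials of degree $O(L\,m\ln^2m)$ that describe $P$.
\end{proposition}
\begin{proof}
Let $n=\lceil L\ln(2m)\rceil$ and $\pu_i=(1-\pl_i/L)^n$. For $k\geq 0$
put
\begin{equation*}
 \pc_k=\sum_{\substack{I\subset\{1,\dots,m\}\\ \#I\leq k}}\;
       \prod_{i\in I}\pu_i\prod_{i\notin I}(1-\pu_i).
\end{equation*}
Then $\pc_k=1$ for $k\geq m$, and
\begin{equation*}
 \prod_{i=1}^m(1-\pu_i+t\,\pu_i)=(1-t)\sum_{k\geq 0}\pc_k\,t^k,
 \qquad 0<t<1.
\end{equation*}
If $\pl_i(x)<0$, then $\pu_i(x)>1$ and the left side vanishes at
$t=1-1/\pu_i(x)$. So one of $\pc_0(x),\dots,\pc_{m-1}(x)$ is negative.
If $x\in P$, then $\pc_k(x)$ is the probability that at most $k$ of $m$
independent events with probabilities $\pu_i(x)$ occur. Hence
$P=\cP(\pc_0,\dots,\pc_{m-1})$.

By \eqref{eq:large}, $m-d$ of these events have probability at most
$1/(2m)$ each, so with probability at least $1/2$ none of them occurs.
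Thus $1\leq 2\pc_k\leq 2$ on $P$ for $k\geq d$. Lemma \ref{lem:merge}
with $M=2$ now replaces $\pc_d,\dots,\pc_{m-1}$ by one polynomial of
degree at most $2mn\lceil\ln m\rceil$.
\end{proof}

Finally, the method also gives the number $d$, which is best possible by
\cite[Corollary 2.2]{GH}. The shape of the last polynomial below is
taken from \cite{Av}. In contrast to \cite{Av} and \cite{AB}, which
treat more general sets, we do not need {\L}ojasiewicz's inequality.
Here we do not keep track of the constants.

\begin{proposition}[Averkov and Henk \cite{AH}]
Every simple $d$-polytope can be described by $d$ polynomials.
\end{proposition}
\begin{proof}
Let $d\geq 2$, and keep the notation of Theorem \ref{thm:main}. Put
$\ph(x)=\prod_v\Vert x-v\Vert^{2m}$, where $v$ runs over the vertices,
and let $B$ be the set where at least one of $\ps_d,\dots,\ps_{m-1}$ is
non-positive. We claim that for large $C$
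\begin{equation}
 \ph\leq C\,\ps_{d-1}\ \text{ on }P
 \qquad\text{and}\qquad
 \ps_{d-1}<C\,\ph\ \text{ on }B.
\label{eq:C}
\end{equation}
For $x\in P$ choose $v$ as in \eqref{eq:large}. Then
$\ps_{d-1}(x)\geq\sum_{i:\,\pl_i(v)=0}|\pl_i(x)|$. This sum is a norm of
$x-v$, because the facet normals at $v$ span $\R^d$. As $P$ is bounded,
$\ph(x)$ is at most a constant times $\Vert x-v\Vert$, and the first
inequality follows. The set $B$ is closed and, by \eqref{eq:bounds},
contains no vertex. So $\ps_{d-1}/\ph$ is continuous on $B$. It tends to
$0$ at infinity and is therefore bounded on $B$, which gives the second
inequality.

Now let $\pr=\sum_{k=d}^{m-1}(1-\ps_k/M)^N$, with $N$ even and so large
that $\pr\leq C^{-2}$ on $P$ (cf.~\eqref{eq:bounds}), and put
\begin{equation*}
 \pp=\ps_{d-1}-C\,\ph\,\pr .
\end{equation*}
Since $\pr\geq 1$ on $B$, \eqref{eq:C} shows that $\pp\geq 0$ on $P$ and
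$\pp<0$ on $B$. Moreover, $\pp\leq\ps_{d-1}$ everywhere. So
$\pp(x)\geq 0$ implies $\ps_k(x)\geq 0$ for all $k\geq d-1$, and Lemma
\ref{lem:signs} gives $P=\cP(\ps_0,\dots,\ps_{d-2},\pp)$.
\end{proof}

\section{Outlook}

Simplicity entered the proof of Theorem \ref{thm:main} only through the
number of indices in \eqref{eq:large}. If each vertex lies in at most
$s$ facets, the same lines give $s+1$ polynomials, the bound of
\cite{Av}. By \cite{AB}, $d$ polynomials suffice for every $d$-polytope,
but that proof is much longer. We do not know whether it can be
shortened to a comparable extent.

The degrees obtained here depend, through $L$, on the metric shape of
$P$. It would be interesting to find equally short formulas with degrees
bounded in terms of $d$ and $m$ alone. Averkov and Bey \cite{ABey} point
out that, for descriptions by two polynomials, such a construction is
unclear already for pentagons.

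\end{document}
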